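\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[2D Incompressible Elastodynamics]{A short proof of global existence for the 2D incompressible Hookean elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X. Wang's theorem on global existence and sharp decay of small solutions of the 2D incompressible Hookean elastodynamics in Eulerian coordinates. The energy estimate comes from commuting the system with material derivatives. The sharp decay comes from a multiplicative Klainerman--Sobolev inequality, applied to the increments of the profile over dyadic time intervals. No ghost weight and no analysis of multilinear symbols is used. The hypothesis on the Fourier transform of the data in the original theorem turns out to be unnecessary.
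\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study small motions of an incompressible Hookean material that fills the plane. In Eulerian coordinates, the velocity $v$, the deformation gradient $F$ and the pressure $p$ satisfy
\begin{equation}\label{physical}
\left\{\begin{aligned}
&\p_t v+v\cdot\nabla v+\nabla p=\nabla\cdot(FF^\top),\\
&\p_t F+v\cdot\nabla F=\nabla v\,F,\\
&\nabla\cdot v=0,\qquad \nabla\cdot F^\top=0,\qquad \det F=1.
\end{aligned}\right.
\end{equation}
Wang \cite{Wang} proved global existence and sharp decay near $(v,F)=(0,I)$ for data that carry only one power of the weight $|x|$. Our aim is to prove his theorem by elementary means.

\subsection{Diagonalizing the system}
We use the formulation of \cite{Wang}. Put
\[
\nabla^\perp=(-\p_2,\p_1),\qquad R_j=\p_j/|\nabla|,\qquad \{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g .
\]
Repeated indices are summed, Latin ones over $\{1,2\}$ and Greek ones over $\{0,1,2\}$, with $\p_0=\p_t$. Write $v=\nabla^\perp\psi$ and $Fe_j=e_j+\nabla^\perp G_j$ with real potentials $\psi$ and $G=(G_1,G_2)$. Then \eqref{physical} becomes
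\begin{equation}\label{system}
\left\{\begin{aligned}
\p_t\psi-\p_jG_j&=N_0:=\Delta^{-1}\dv\mathbf f,\qquad
\mathbf f_i:=\{\p_i\psi,\psi\}-\{\p_iG_j,G_j\},\\
\p_tG_j-\p_j\psi&=N_j:=\{G_j,\psi\},
\end{aligned}\right.
\end{equation}
with the constraint
\begin{equation}\label{constraint}
\p_1G_2-\p_2G_1=N_3:=\{G_2,G_1\}.
\end{equation}
The diagonal unknowns are the real function $\phi_0=R_1G_2-R_2G_1$ and the complex function $\Phi=\psi+iR_jG_j$. They determine the potentials through
\[
\psi=\operatorname{Re}\Phi,\qquad G_1=R_2\phi_0-R_1\operatorname{Im}\Phi,\qquad G_2=-R_1\phi_0-R_2\operatorname{Im}\Phi,
\]
and \eqref{system}--\eqref{constraint} is equivalent to
\begin{equation}\label{diagonal}
\left\{\begin{aligned}
&\p_t\phi_0=R_1N_2-R_2N_1,\\
&\p_t\Phi+i|\nabla|\Phi=\mathcal N:=N_0+iR_jN_j,\\
&\phi_0=|\nabla|^{-1}N_3 .
\end{aligned}\right.
\end{equation}

\subsection{Statement of the main result}
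Let $S=t\p_t+x\cdot\nabla$ and $\Omega=x_1\p_2-x_2\p_1$. Let $P_k$, $k\in\mathbb Z$, be smooth radial Littlewood--Paley projections to $|\xi|\sim2^k$, and let $k_+=\max\{k,0\}$. Define
\[
\|f\|_X=\|f\|_{H^{300}}+\|Sf\|_{H^{150}}+\|\Omega f\|_{H^{150}},\qquad
\|f\|_{W^s}=\sum_{k\in\mathbb Z}2^{sk_+}\|P_kf\|_{L^\infty}.
\]

\begin{thm}
There are absolute constants $\bar\epsilon,C_0>0$ with the following property. Suppose that $(\tilde\phi_0,\tilde\Phi_0)$ satisfies the constraint in \eqref{diagonal} and that
\[
\|(\tilde\phi_0,\tilde\Phi_0)\|_X\le\epsilon_0\le\bar\epsilon .
\]
Then \eqref{diagonal} has a unique solution $(\phi_0,\Phi)\in C([0,\infty);X)$ with these initial data. With $\delta=C_0\epsilon_0^2\le1/1000$, it satisfies, for all $t\ge0$,
\begin{align}
(1+t)^{-\delta}\|\Phi(t)\|_X+(1+t)^{1/2}\|\Phi(t)\|_{W^{154}}&\lesssim\epsilon_0,\label{main1}\\
(1+t)^{1/2-\delta}\|\phi_0(t)\|_X+(1+t)^{5/4-\delta}\|\phi_0(t)\|_{W^{154}}&\lesssim\epsilon_0^2.\label{main2}
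\end{align}
\end{thm}

\begin{remark}
This contains the Main Theorem of \cite{Wang}, whose spaces $X_{300}$, $Z'$ and $Z_1'$ are our $X$, $W^{154}$ and $W^{152}$. Given the exponent $p_0\in(0,1/1000]$ of that theorem, take $\epsilon_0$ so small that $\delta\le p_0$. In \cite{Wang} the data must also be small in the norm $\|f\|_Z=\|(1+|\xi|)^{156}\widehat f\|_{L^\infty}$, and the pointwise decay obtained for $\phi_0$ is $(1+t)^{-1}$.
\end{remark}

\subsection{Previous results}
In three dimensions, small global solutions were constructed by Ebin \cite{Ebin} for the Hookean material, and by Sideris and Thomases \cite{ST} for isotropic materials. Both works use the vector fields of Klainerman \cite{Klainerman}.

In two dimensions free waves decay only like $t^{-1/2}$. Lei, Sideris and Zhou \cite{LSZ} proved almost global existence by combining weighted $L^2$ estimates of Klainerman--Sideris type \cite{KS} with the ghost weight of Alinhac \cite{Alinhac}. Global existence is due to Lei \cite{Lei}, who found a strong null structure in Lagrangian coordinates. Cai, Lei, Lin and Masmoudi \cite{CLLM} gave an Eulerian proof, based on \eqref{system}, which is uniform in an added viscosity. Cai \cite{Cai} showed that the top order Lagrangian energy stays bounded. These three proofs use the ghost weight and estimates with the weight $\langle t-|x|\rangle$. They apply at least six vector fields to the data, so they do not cover data in $X$.

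The proof in \cite{Wang} is carried out in frequency space. It divides the quadratic symbols by the phases, corrects the energy twice, and finds cancellations in the resulting quartic symbols that prevent a loss of derivatives. The decay is then obtained by propagating the $Z$-norm.

\subsection{The main idea of the proof}
The first step is to show that the energy grows as it would for a cubic equation. The derivatives $D_\alpha$ with respect to the Lagrangian variables are explicit vector fields in Eulerian coordinates, and they commute. When we differentiate \eqref{physical} with them, the only error in the energy identity is $\langle D^a\nabla p,D^av\rangle$. This would vanish if $D$ were $\p$. Since $p$ is quadratic and $D-\p$ is linear in the solution, the error is quartic. The undifferentiated potentials are handled by one explicit normal form, which may lose a derivative without harm.

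The second step is to obtain sharp decay from an energy that grows. The free flow decays like $t^{-1/2}$, with a constant that is a weighted geometric mean of the $L^2$ norm and the $X$ norm of the data. By the null structure, the increment of the profile $e^{it|\nabla|}\Phi$ over $[T,2T]$ is $O(T^{\delta-1/2})$ in $L^2$, while it is $O(T^\delta)$ in $X$. The geometric means are therefore summable over dyadic $T$.

Several ingredients are borrowed. The cubic nature of the Lagrangian equations was used by Ebin \cite{Ebin} and Lei \cite{Lei}, and is pointed out in \cite{Wang}. Normal forms go back to Shatah \cite{Shatah}. The quantities $\gamma_\alpha$ in Section \ref{secdecay} are variants of the good unknowns of \cite{LSZ}, and their role in \eqref{system} was observed in \cite{CLLM}. Half of the proof of Lemma \ref{linear} is the usual radial--angular Sobolev inequality, as in \cite{LSZ,Lei}, kept in product form. What we add is the direct energy argument of the first step and the summation of the second, which replace the ghost weight, the symbol estimates and the $Z$-norm.

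\subsection{Outline}
Section \ref{secprelim} reduces the theorem to an energy estimate and a decay estimate. The former is proved in Section \ref{secenergy}, and the latter in Sections \ref{seclinear} and \ref{secdecay}. Section \ref{secscatter} deduces scattering. The appendix contains the local theory.

\section{Preliminary}\label{secprelim}

\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$, and $\|f\|_{C^m}=\sum_{|a|\le m}\|\p^af\|_{L^\infty}$. Multi-indices are always spatial. The letter $\Gamma$ stands for $S$ or $\Omega$, and $\Gamma^{\le1}f=(f,Sf,\Omega f)$. For vectors, $z^\perp=(-z_2,z_1)$, $z\times z'=z_1z_2'-z_2z_1'$ and $\curl z=\p_1z_2-\p_2z_1$.

Let $U=(U_0,U_1,U_2)=(\psi,G_1,G_2)$ and $N=(N_0,N_1,N_2)$. Then \eqref{system} reads $LU=N$, where
\[
LV=M^\alpha\p_\alpha V:=(\p_tV_0-\p_jV_j,\ \p_tV_1-\p_1V_0,\ \p_tV_2-\p_2V_0).
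\]
The matrices $M^\alpha$ are constant and symmetric, and $M^0=I$. We control two quantities,
\[
E(t)=\|U(t)\|_X,\qquad B(t)=\|U(t)\|_{W^{154}} .
\]
By Bernstein's inequality, $\|U\|_{C^{154}}\lesssim B\lesssim\|U\|_{H^{300}}$.

The symbol $\cR$ denotes any matrix of polynomials in $R_1,R_2$. The commutators $[\Gamma,\p_j]$ and $[\Gamma,R_j]$ are constant linear combinations of the $\p_k$ and of the $R_k$, respectively. Also $\|P_k\cR f\|_{L^\infty}\lesssim\|P_kf\|_{L^\infty}$. Hence $\cR$ is bounded on $X$ and on $W^s$, and
\[
E\sim\|(\phi_0,\Phi)\|_X,\qquad B\sim\|(\phi_0,\Phi)\|_{W^{154}} .
\]
Until the appendix, $U\in C([0,T];X)$ is a solution of \eqref{system}--\eqref{constraint}. Implicit constants do not depend on $U$ or $T$.

\subsection{Bilinear estimates}
Define the pressure by $p=-\Delta^{-1}\curl\mathbf f$, so that $\nabla N_0=\mathbf f+\nabla^\perp p$. Together with $\nabla N_j=\{\nabla G_j,\psi\}+\{G_j,\nabla\psi\}$, this gives
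\begin{equation}\label{gradN}
\nabla N=-M^\alpha\{U_\alpha,\nabla U\}+(\nabla^\perp p,0,0).
\end{equation}
This identity holds for every $U$, whether or not it is a solution. Since $\{f,g\}=\p_1(f\p_2g)-\p_2(f\p_1g)$, we have
\begin{equation}\label{Q}
\mathbf f_i=\p_1Q_{i2}-\p_2Q_{i1},\qquad Q_{ik}:=\p_i\psi\,\p_k\psi-\p_iG_j\,\p_kG_j .
\end{equation}
Thus $N_0$ and $p$ have the form $\cR Q$. Third derivatives cancel in $\curl\mathbf f$, and
\begin{equation}\label{laplace}
\Delta p=2\{\p_1\psi,\p_2\psi\}-2\{\p_1G_j,\p_2G_j\}.
\end{equation}

\begin{lemma}\label{bilinear}
We have
\begin{align}
\|p\|_X+\|\phi_0\|_X+\|\Gamma^{\le1}N\|_{H^1}+\|(N,N_3)\|_{H^{150}}&\lesssim BE,\label{bil1}\\
\|\nabla p\|_{C^{150}}+\|\nabla N\|_{L^\infty}&\lesssim B^2.\label{bil2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Q}, \eqref{laplace} and the constraint, the functions $p,N,N_3,\nabla\phi_0$ have the form $\cR(\nabla U\otimes\nabla U)$, while
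\[
\phi_0=\cR(U\otimes\nabla U),\qquad \nabla^2p=\cR(\nabla^2U\otimes\nabla^2U).
\]
For the higher derivatives of $p$ and $\phi_0$ we use the formulas for $\nabla^2p$ and $\nabla\phi_0$. By the Leibniz rule, the left side of \eqref{bil1} is then bounded by a sum of terms $\|\p^aU\otimes\p^cU\|$ with $|a|\le300$, $|c|\le151$, and $\|\p^a\Gamma U\otimes\p^cU\|$ with $|a|,|c|\le150$. Each is $O(BE)$.

Summing $\|P_k\nabla\cR f\|_{L^\infty}\lesssim2^{k-2k_+}\|f\|_{C^2}$ over $k$ gives $\|\nabla\cR f\|_{C^m}\lesssim\|f\|_{C^{m+2}}$. So the left side of \eqref{bil2} is $O(\|U\|_{C^{153}}^2)$.
\end{proof}

\subsection{Bootstrap assumption and proof of the main theorem}
The following two propositions hold for a small absolute constant $c_0\in(0,1]$.

\begin{proposition}[Energy estimate]\label{energy}
If $B\le c_0$ on $[0,T]$, then on this interval
\[
E(t)\le C_1E(0)\exp\Big(C_1\int_0^tB(s)^2\,ds\Big),
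\]
where $C_1$ is an absolute constant.
\end{proposition}

\begin{proposition}[Decay estimate]\label{decay}
If $B(t)\le c_0(1+t)^{-1/2}$ and $E(t)\le\epsilon_1(1+t)^{1/24}$ on $[0,T]$ for some $\epsilon_1>0$, then on this interval
\[
B(t)\lesssim\epsilon_1(1+t)^{-1/2},\qquad \|\phi_0(t)\|_{W^{154}}\lesssim(1+t)^{-3/4}B(t)E(t).
\]
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{local}, there is a unique maximal solution $U\in C([0,T^*);X)$, and $E$ is unbounded if $T^*<\infty$. Fix $\eta\in(0,c_0]$ with $C_1\eta^2\le1/24$. We make the bootstrap assumption
\begin{equation}\label{bootstrap}
B(t)\le\eta(1+t)^{-1/2},\qquad t\in[0,T].
\end{equation}
If $\bar\epsilon$ is small, this holds for some $T>0$, since $B$ is continuous and $B(0)\lesssim\epsilon_0$. Proposition \ref{energy} gives $E(t)\lesssim\epsilon_0(1+t)^{1/24}$, and then Proposition \ref{decay} gives
\begin{equation}\label{improved}
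B(t)\lesssim\epsilon_0(1+t)^{-1/2}.
\end{equation}
For small $\bar\epsilon$ this improves \eqref{bootstrap} by a factor of two. Hence these bounds hold on $[0,T^*)$, and $T^*=\infty$. Inserting \eqref{improved} into Proposition \ref{energy} gives $E(t)\lesssim\epsilon_0(1+t)^{C_0\epsilon_0^2}$, which proves \eqref{main1}. Finally, \eqref{main2} follows from \eqref{bil1} and the second estimate of Proposition \ref{decay}.
\end{proof}

\section{Energy Estimate}\label{secenergy}
In this section we assume $B\le1$. No smallness of $E$ is needed.

\subsection{Material derivatives}
Set
\[
D_\alpha=\p_\alpha+\{U_\alpha,\cdot\,\}=\p_\alpha+\nabla^\perp U_\alpha\cdot\nabla,\qquad Y=(-G_2,G_1),\qquad y=x-Y .
\]
The equations for $G$ in \eqref{system} and the constraint \eqref{constraint} say exactly that $D_\alpha U_\beta=\p_\beta U_\alpha$ for all $\alpha,\beta$. By the Jacobi identity, $[D_\alpha,D_\beta]=\{D_\alpha U_\beta-\p_\beta U_\alpha,\cdot\,\}$. Therefore
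\begin{equation}\label{flat}
[D_\alpha,D_\beta]=0,\qquad D_\alpha Y=\nabla^\perp U_\alpha,\qquad D_\alpha y_j=\delta_{\alpha j},\qquad D_\alpha t=\delta_{\alpha0}.
\end{equation}
Thus $y$ is the Lagrangian label, although we never change coordinates. Let $L_D=M^\alpha D_\alpha$ and $u=\nabla U$, a triple of vectors. By \eqref{gradN},
\begin{equation}\label{equ}
L_Du=(\nabla^\perp p,0,0).
\end{equation}

The matrices $M^\alpha$ are symmetric, and the fields $\nabla^\perp U_\alpha$ are bounded, Lipschitz and divergence free. Hence
\begin{equation}\label{identity}
\frac{d}{dt}\|w\|^2=2\langle L_Dw,w\rangle .
\end{equation}
By Friedrichs' lemma on mollifiers \cite{Friedrichs}, this holds in integrated form whenever $w\in L^\infty_tL^2_x$ and $L_Dw\in L^1_tL^2_x$, and such a $w$ belongs to $C_tL^2_x$. The coefficients of $D_\alpha$ are $C^2$ in $(t,x)$, so the $D_\alpha$ also commute on $L^2_{\rm loc}$ in the sense of distributions. These two facts justify the computations below at top order.

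\subsection{Scaling and rotation}
Write $\Gamma=\sigma t\p_t+(Ax)\cdot\nabla$, and attach to $\Gamma$ a matrix $K$ acting on triples, as follows:
\[
\begin{array}{llll}
\Gamma=S:&\quad\sigma=1,&\quad Ax=x,&\quad K=0;\\
\Gamma=\Omega:&\quad\sigma=0,&\quad Ax=x^\perp,&\quad KV=(0,V_2,-V_1).
\end{array}
\]
From $[\p_\alpha,S]=\p_\alpha$, $[\p_1,\Omega]=\p_2$ and $[\p_2,\Omega]=-\p_1$ we get
\begin{equation}\label{commute}
\begin{gathered}
L(\Gamma+K)=(\Gamma+K+\sigma)L,\\
\nabla\Gamma=(\Gamma+A^\top)\nabla,\qquad\nabla^\perp\Gamma=(\Gamma+A^\top)\nabla^\perp .
\end{gathered}
\end{equation}
The material version of $\Gamma$ is $\Gamma_D=\sigma tD_0+(Ay)_jD_j$. By \eqref{flat}, the same computation gives $L_D(\Gamma_D+K)=(\Gamma_D+K+\sigma)L_D$. Moreover,
\begin{equation}\label{zeta}
\Gamma_D=\Gamma+\zeta_jD_j,\qquad \zeta:=\Gamma Y-AY .
\end{equation}
Indeed, both sides are vector fields that send $t$ to $\sigma t$ and $y$ to $Ay$, and $dt,dy_1,dy_2$ are independent by \eqref{flat}.

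Let $A^\top$ act on each of the three vectors in $u$, and define
\begin{equation}\label{uGamma}
u^\Gamma:=(\Gamma_D+K+A^\top)u=\nabla(\Gamma+K)U+\zeta_jD_ju .
\end{equation}
Applying $\Gamma_D+K+A^\top+\sigma$ to \eqref{equ}, we obtain
\begin{equation}\label{hGamma}
L_Du^\Gamma=(h^\Gamma,0,0),\qquad h^\Gamma:=\nabla^\perp(\Gamma+\sigma)p+\zeta_jD_j\nabla^\perp p .
\end{equation}

\subsection{Estimate of the derivatives}
Let $D^a=D_1^{a_1}D_2^{a_2}$. Consider the finite family of quadruples $(w,h,V,q)$ given by
\begin{equation}\label{family}
\begin{aligned}
&\big(D^au,\ D^a\nabla^\perp p,\ \p^aU,\ \p^ap\big),&&|a|\le299,\\
&\big(D^au^\Gamma,\ D^ah^\Gamma,\ \p^a(\Gamma+K)U,\ \p^a(\Gamma+\sigma)p\big),&&|a|\le149,\ \Gamma\in\{S,\Omega\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{high}
Each of these quadruples satisfies
\begin{equation}\label{close}
\|w-\nabla V\|+\|\nabla q\|\lesssim BE,\qquad\|h-\nabla^\perp q\|\lesssim B^2E,
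\end{equation}
and $\big|\frac d{dt}\|w\|^2\big|\lesssim B^2E^2$.
\end{lemma}

\begin{proof}
The difference $(D^a-\p^a)f$ is a sum of products of components
\[
\p^{c_1}u\cdots\p^{c_m}u\;\p^cf,\qquad m\ge1,\qquad|c_1|+\dots+|c_m|+|c|=|a| .
\]
If every $|c_i|\le149$, we put $\p^cf$ in $L^2$ and the other factors in $L^\infty$. If some $|c_i|\ge150$ and $|a|\le299$, then all the other orders are at most $149$, and we put $\p^{c_i}u$ in $L^2$. Thus
\begin{equation}\label{compare}
\|(D^a-\p^a)f\|\lesssim
\begin{cases}
B\|f\|_{H^{149}},&|a|\le149,\\
B\|f\|_{H^{299}}+E\|f\|_{C^{149}},&|a|\le299.
\end{cases}
\end{equation}
The bound on $\nabla q$ is part of \eqref{bil1}. For the first line of \eqref{family}, the other two bounds in \eqref{close} follow from Lemma \ref{bilinear} and \eqref{compare} with $f=u$ and $f=\nabla^\perp p$.

For the second line, $\|\zeta\|_{H^{149}}\lesssim E$, so $\|\zeta_jD_jf\|_{H^{149}}\lesssim E\|f\|_{C^{150}}$. Hence the terms containing $\zeta$ in \eqref{uGamma} and \eqref{hGamma} are $O(BE)$ and $O(B^2E)$ in $H^{149}$, respectively. In particular $\|u^\Gamma\|_{H^{149}}\lesssim E$ and $\|h^\Gamma\|_{H^{149}}\lesssim BE$. Now \eqref{close} follows from \eqref{compare} with $f=u^\Gamma$ and $f=h^\Gamma$.

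Since $D^a$ commutes with $L_D$, we have $L_Dw=(h,0,0)$ in all cases. As $\langle\nabla^\perp q,\nabla V_0\rangle=0$, identity \eqref{identity} gives
\[
\frac12\frac d{dt}\|w\|^2=\langle h,w_0\rangle=\langle h-\nabla^\perp q,\,w_0\rangle+\langle\nabla^\perp q,\,w_0-\nabla V_0\rangle .
\]
Both terms are $O(B^2E^2)$, by \eqref{close} and $\|\nabla V\|\lesssim E$.
\end{proof}

\subsection{Normal form transformation}
It remains to control $\|\Gamma^{\le1}U\|$. For a vector field $z$, let $\cT(z,f)=\Delta^{-1}\p_i\p_k(z_k\p_if)$, acting on each component of $f$. Define
\[
\widetilde U=U+\cT(Y,U).
\]

\begin{lemma}\label{low}
We have $\|\Gamma^{\le1}(\widetilde U-U)\|\lesssim BE$ and $\|\Gamma^{\le1}L\widetilde U\|\lesssim B^2E$.
\end{lemma}

\begin{proof}
Applying $\Delta^{-1}\dv$ to \eqref{gradN} gives $N=-M^\alpha\cT(\nabla^\perp U_\alpha,U)$. By \eqref{flat}, $\p_\alpha Y=\nabla^\perp U_\alpha-\{U_\alpha,Y\}$. So the quadratic terms cancel:
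\[
L\widetilde U=N+M^\alpha\cT(\p_\alpha Y,U)+\cT(Y,N)=\cT(Y,N)-M^\alpha\cT(\{U_\alpha,Y\},U).
\]
Since $\cT(z,f)=\cR(z\otimes\nabla f)$, we have
\[
\|\Gamma^{\le1}\cT(z,f)\|\lesssim\|\Gamma^{\le1}z\|\,\|\nabla f\|_{L^\infty}+\|z\|_{L^\infty}\|\Gamma^{\le1}f\|_{H^1}.
\]
We apply this with $(z,f)=(Y,U)$, $(Y,N)$ and $(\{U_\alpha,Y\},U)$. In the second case we use Lemma \ref{bilinear}. In the third we use $\|\Gamma^{\le1}z\|\lesssim BE$ and $\|z\|_{L^\infty}\lesssim B^2$.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}
Define
\[
\mathcal E=\|\widetilde U\|^2+\sum_\Gamma\|(\Gamma+K)\widetilde U\|^2+\sum\|w\|^2,
\]
where the last sum runs over \eqref{family}. If we replace $\widetilde U$ by $U$ and each $w$ by $\nabla V$, the result is comparable to $E^2$. By Lemmas \ref{high} and \ref{low}, this replacement changes $\mathcal E^{1/2}$ by $O(BE)$. Hence $\mathcal E\sim E^2$ when $B\le c_0$ and $c_0$ is small.

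The time derivative of the first two terms of $\mathcal E$ is $O(B^2E^2)$, by the energy identity for $L$, \eqref{commute} and Lemma \ref{low}. The same holds for the last sum by Lemma \ref{high}. Thus $|\mathcal E'|\lesssim B^2\mathcal E$, and Gronwall's inequality finishes the proof.\qed

\section{Linear Decay Estimate}\label{seclinear}
For a function of $x$ alone, we write
\[
\|f\|_{X_*}=\|f\|_{H^{300}}+\|x\cdot\nabla f\|_{H^{150}}+\|\Omega f\|_{H^{150}},\qquad [f]=\|f\|+\|x\cdot\nabla f\|+\|\Omega f\| .
\]

\begin{lemma}\label{linear}
For $t\ge0$,
\[
\|e^{-it|\nabla|}f\|_{W^{154}}\lesssim(1+t)^{-1/2}\,\|f\|^{1/6}\,\|f\|_{X_*}^{5/6}.
\]
\end{lemma}

\begin{proof}
We first show that if $\widehat f$ is supported in $|\xi|\sim2^k$, then
\begin{equation}\label{product}
t\,\|e^{-it|\nabla|}f\|_{L^\infty}^2\lesssim2^k\,\|f\|\,[f].
\end{equation}
By scaling and density, we may take $k=0$ and $\widehat f$ smooth. Let $g=e^{-it|\nabla|}f$, so that
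\[
g(x)=\frac1{4\pi^2}\int_{\mathbb S^1}\int_0^\infty e^{i\rho(x\cdot\omega-t)}\widehat f(\rho\omega)\,\rho\,d\rho\,d\omega .
\]

Suppose $|x|\le t/2$. Then $|x\cdot\omega-t|\ge t/2$, and one integration by parts in $\rho$ gives $t|g(x)|\lesssim\|\widehat f\|+\|\xi\cdot\nabla\widehat f\|\lesssim[f]$. Multiplying by the trivial bound $|g(x)|\lesssim\|f\|$ gives \eqref{product} in this region.

Suppose $|x|\ge t/2$. In polar coordinates, put $I(\theta)=\int_0^\infty(|g|^2+|\p_rg|^2)\,r\,dr$. Integrating $\p_r|g|^2$ from infinity gives $r|g(r,\theta)|^2\le I(\theta)$. Since $\p_\theta=\Omega$ commutes with $\p_r$,
\[
\sup_\theta I\le\int_0^{2\pi}(I+|I'|)\,d\theta\lesssim\|g\|_{H^1}\big(\|g\|_{H^1}+\|\Omega g\|_{H^1}\big)\lesssim\|f\|\,[f].
\]
The last step uses that $g$ and $\Omega g=e^{-it|\nabla|}\Omega f$ have frequencies of size one. This proves \eqref{product}.

Now let $f$ be general. The projection $P_k$ commutes with $\Omega$, and $[x\cdot\nabla,P_k]$ is a uniformly bounded multiplier supported in $|\xi|\sim2^k$. Hence
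\[
[P_kf]\lesssim2^{-150k_+}\|f\|_{X_*},\qquad\|P_kf\|\lesssim\|f\|^{1/3}\big(2^{-300k_+}\|f\|_{X_*}\big)^{2/3}.
\]
Using \eqref{product} for $t\ge1$ and Bernstein's inequality for $t\le1$, we get
\[
\|P_ke^{-it|\nabla|}f\|_{L^\infty}\lesssim(1+t)^{-1/2}\,2^{k/2-174k_+}\,\|f\|^{1/6}\|f\|_{X_*}^{5/6}.
\]
We multiply by $2^{154k_+}$ and sum over $k$.
\end{proof}

\section{Proof of Proposition \ref{decay}}\label{secdecay}

\subsection{The null structure}
The nonlinearity is smaller than a general quadratic term by a full power of $t$.

\begin{lemma}\label{null}
If $B\le c_0$ and $c_0$ is small, then $\|(N,N_3)\|_{H^{150}}\lesssim(1+t)^{-1}BE$.
\end{lemma}

\begin{proof}
Let $\nu=\|(N,N_3)\|_{H^{150}}$. By \eqref{bil1}, $\nu\lesssim BE$, so it suffices to bound $t\nu$. The identity $x_k\{f,g\}=\p_kf\,\Omega g-\Omega f\,\p_kg$ gives
\begin{equation}\label{weight}
\|x_k\{U_\alpha,U_\beta\}\|_{H^{150}}\lesssim BE .
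\end{equation}
Introduce the vectors
\[
\gamma_0=t\nabla\psi+x_j\nabla G_j,\qquad\gamma_j=t\nabla G_j+x_j\nabla\psi .
\]
Direct substitution shows that
\begin{gather*}
tQ=\gamma_0\otimes\nabla\psi-\nabla G_j\otimes\gamma_j,\\
tN_j=\gamma_j\times\nabla\psi,\qquad tN_3=\gamma_2\times\nabla G_1-x_2\{\psi,G_1\}.
\end{gather*}
Since $N_0=\cR Q$, it follows that
\begin{equation}\label{null1}
t\nu\lesssim B\|\gamma\|_{H^{150}}+BE .
\end{equation}

To bound $\gamma$, put $\Theta=tG+x\psi$, so that $\gamma_j=\nabla\Theta_j-\psi e_j$. From \eqref{system} and \eqref{constraint},
\begin{gather*}
\gamma_0=SG-t(N_1,N_2)-x^\perp N_3,\\
\dv\Theta=S\psi+2\psi-tN_0,\qquad\curl\Theta=tN_3-\Omega\psi .
\end{gather*}
We have $\nabla\Theta\in H^{150}$, because $|x|^2|\nabla f|^2=|x\cdot\nabla f|^2+|\Omega f|^2$ for every $f$. By Plancherel's theorem, the $H^{150}$ norm of $\nabla\Theta$ is controlled by those of $\dv\Theta$ and $\curl\Theta$. With \eqref{weight}, this yields $\|\gamma\|_{H^{150}}\lesssim E+t\nu$. We insert this into \eqref{null1} and absorb the term $Bt\nu$.
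\end{proof}

\subsection{Estimate for $\phi_0$}
Since $|\nabla|\phi_0=N_3$, Bernstein's inequality, \eqref{bil1} and Lemma \ref{null} give
\[
\|P_k\phi_0\|_{L^\infty}\lesssim2^k\|P_k\phi_0\|\lesssim BE\min\big\{2^{k-300k_+},\ (1+t)^{-1}2^{-150k_+}\big\}.
\]
The geometric mean with weights $1/4$ and $3/4$ bounds the minimum by $(1+t)^{-3/4}2^{k/4-187k_+}$. Summing over $k$, we obtain
\begin{equation}\label{phi0}
\|\phi_0\|_{W^{154}}\lesssim(1+t)^{-3/4}BE\lesssim\epsilon_1(1+t)^{-1}.
\end{equation}

\subsection{Dispersion estimate for $\Phi$}
Let $\Psi(t)=e^{it|\nabla|}\Phi(t)$ be the profile. From \eqref{diagonal} and $x\cdot\nabla\,e^{it|\nabla|}=e^{it|\nabla|}(x\cdot\nabla-it|\nabla|)$, we have
\[
\p_t\Psi=e^{it|\nabla|}\mathcal N,\qquad x\cdot\nabla\Psi=e^{it|\nabla|}(S\Phi-t\mathcal N),\qquad\Omega\Psi=e^{it|\nabla|}\Omega\Phi .
\]
By Lemma \ref{null}, therefore,
\begin{equation}\label{profile}
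\|\Psi(t)\|_{X_*}\lesssim E(t),\qquad\|\p_t\Psi(t)\|_{H^{150}}\lesssim(1+t)^{-1}B(t)E(t).
\end{equation}
Fix $t\in[0,T]$. For $n\ge0$, put $t_n=\min\{2^n-1,t\}$ and $f_n=\Psi(t_{n+1})-\Psi(t_n)$. By \eqref{profile} and the hypotheses on $B$ and $E$,
\[
\|f_n\|_{X_*}\lesssim\epsilon_12^{n/24},\qquad\|f_n\|\lesssim\epsilon_12^{n/24-n/2}.
\]
Now $\Phi(t)=e^{-it|\nabla|}\big(\Psi(0)+\sum_nf_n\big)$, and the sum is finite. Applying Lemma \ref{linear} to each term gives
\[
(1+t)^{1/2}\|\Phi(t)\|_{W^{154}}\lesssim\epsilon_1+\epsilon_1\sum_{n\ge0}2^{n/24-n/12}\lesssim\epsilon_1 .
\]
Together with \eqref{phi0}, this proves Proposition \ref{decay}.\qed

\section{Asymptotic behavior of the solution}\label{secscatter}
By \eqref{main2}, $\phi_0$ tends to zero in $X$. For $0\le t\le t'\le2t+1$, estimate \eqref{profile} and the Main Theorem show that $\Psi(t')-\Psi(t)$ is $O(\epsilon_0(1+t)^{\delta-1/2})$ in $H^{150}$ and $O(\epsilon_0(1+t)^\delta)$ in $H^{300}$. We interpolate and sum over dyadic intervals, using $\delta<1/300$. It follows that $\Psi(t)$ has a limit $\Psi_\infty$ in $H^{299}$, and
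\[
\|\Phi(t)-e^{-it|\nabla|}\Psi_\infty\|_{H^s}\lesssim\epsilon_0(1+t)^{\delta-(300-s)/300},\qquad150\le s\le299 .
\]
This includes the scattering in $H^{154}$ proved in \cite{Wang}.

\appendix
\section{Local theory}
We include the classical energy argument (compare \cite[Chapter 3]{MB}) in order to check that the weights and the constraint are propagated.

\begin{lemma}\label{local}
For real data in $H^{300}$, system \eqref{system} has a unique maximal solution $U\in C([0,T^*);H^{300})$, and $\|U(t)\|_{H^{300}}$ is unbounded if $T^*<\infty$. If \eqref{constraint} holds at $t=0$, then it holds on $[0,T^*)$. If the data are in $X$, then $U\in C([0,T^*);X)$.
\end{lemma}

\begin{proof}
\emph{Existence and uniqueness.} Give $H^m$ the squared norm $\|U\|^2+\sum_{|a|<m}\|\nabla\p^aU\|^2$. In \eqref{gradN}, the pressure term is orthogonal to gradients, and the operator $M^\alpha\{U_\alpha,\cdot\,\}$ is antisymmetric. We use $N=\cR(\nabla U\otimes\nabla U)$ for the $L^2$ part of the norm, and \eqref{gradN} with the Leibniz rule for the rest. This gives, for smooth $U$ and $V$,
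\begin{align*}
|\langle N(U),U\rangle_{H^{300}}|&\lesssim\|U\|_{H^{300}}^3,\\
|\langle N(U)-N(V),U-V\rangle_{H^1}|&\lesssim(\|U\|_{H^4}+\|V\|_{H^4})\|U-V\|_{H^1}^2 .
\end{align*}
The second inequality extends to $H^4$ and gives uniqueness.

Let $J_n$ be the orthogonal projection to frequencies $|\xi|\le n$. Solve the ordinary differential equation $LU^n=J_nN(U^n)$, $U^n(0)=J_nU(0)$, in $J_nL^2$. By the first inequality, the $U^n$ are bounded in $H^{300}$ for a time that depends only on $\|U(0)\|_{H^{300}}$. By the second, and since $\|(1-J_n)N(U^n)\|_{H^1}=O(1/n)$, they converge in $C_tH^1$. The limit is a solution in $L^\infty_tH^{300}\cap C_tH^{299}$.

Let $u=\nabla U$ and $|a|=299$. By \eqref{gradN} and \eqref{laplace}, $L_D\p^au\in L_t^\infty L^2$. The statement following \eqref{identity} then shows that $U\in C_tH^{300}$. The continuation criterion follows from the lower bound on the time of existence.

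\emph{The constraint.} Condition \eqref{constraint} is equivalent to $\{y_1,y_2\}=1$. The relations $D_0y_j=0$ use only \eqref{system}. By the Jacobi identity,
\[
D_0\{y_1,y_2\}=\{D_0y_1,y_2\}+\{y_1,D_0y_2\}=0,
\]
so the constraint is transported by the flow of $v$.

\emph{The weights.} Fix $T<T^*$. Since $\p_tU\in C_tH^{299}$, it suffices to show that $x_ku\in C([0,T];H^{150})$. At $t=0$ we have $x_ku\in H^{150}$, because $|x|^2|\nabla f|^2=|x\cdot\nabla f|^2+|\Omega f|^2$. We use the equation $Lu=\nabla\cR(u\otimes u)$ and the bounded weights $\rho=\lambda^{-1}(e^{i\lambda x_k}-1)$, $0<\lambda\le1$. They satisfy $|\rho|\le|x_k|$, and their derivatives are bounded uniformly in $\lambda$.

Multiplication by $\rho$ is a difference quotient in frequency, and the symbol of $\nabla\cR$ is Lipschitz. Hence $[\rho,\nabla\cR]$ and $[\rho,L]$ are bounded on $H^{150}$, uniformly in $\lambda$. In $\|\rho\,u\otimes u\|_{H^{151}}$, we attach $\rho$ to the factor with fewer derivatives and put the other factor in $L^\infty$. We obtain
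\[
\|L(\rho u)\|_{H^{150}}\le C\big(1+\|\rho u\|_{H^{150}}\big)\quad\text{on }[0,T],
\]
where $C$ depends only on $\sup_{[0,T]}\|U\|_{H^{300}}$. By Gronwall's inequality, both sides are bounded uniformly in $\lambda$. Letting $\lambda\to0$, we find that $x_ku$ and $L(x_ku)$ lie in $L^\infty([0,T];H^{150})$. Duhamel's formula for $L$ now gives the continuity in time.
\end{proof}

\end{document}
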